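\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}

\begin{document}

\title[The Picard rank of the magic square surface]{The Picard rank of the surface of $3\times3$\\ magic squares of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

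\begin{abstract}
The $3\times 3$ magic squares of squares are parameterized by a surface of general type. We prove that its minimal resolution has geometric Picard rank exactly $426$. This corrects the lower bound $518$ stated by Auel and Singer and disproves their prediction that the rank is $544$. We determine the Galois representation on the Picard group: the rank over $\Q$ is $222$, and the splitting field is $\Q(\zeta_{24})$. We also prove that, over every number field, the surface satisfies the Tate conjecture and has finite Brauer group modulo constants.
\end{abstract}

\maketitle

\section*{Introduction and History}

\subsection*{Magic Squares of Squares}
No one knows whether nine distinct perfect squares can form a $3\times3$ magic square. The magic conditions define an intersection of six quadrics $V\subset\P^8$ with $256$ nodes, whose minimal resolution we call $\Vt$. Bremner \cite{Br} studied the K3 surfaces obtained when only six entries are required to be squares. Bruin, Thomas, and V\'arilly-Alvarado \cite{BTV} proved that $\Vt$ carries only finitely many curves of genus at most one.

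With the Brauer--Manin obstruction in mind, Auel and Singer \cite{AS} recently took up the cohomology of $\Vt$. They show that $\Vt$ is simply connected and has torsion-free cohomology, with $b_2=766$ and $h^{1,1}=544$. Their Theorem~3 states that $518\le\rho(\Vt_{\Qbar})\le544$, the lower bound coming from a machine computation with $1204$ curves, and they expect the value $544$. They also tabulate the Picard ranks of Bremner's K3 surfaces, and report that Testa and V\'arilly-Alvarado had found these independently. For the analogous surface of cuboids, the Picard group and its Galois action are known by Stoll and Testa \cite{ST}; see also Horie and Yamauchi \cite{HY}.

\subsection*{Results and Structure of the Paper}
Our main result is the exact value of the rank.

\begin{theoremintro}[Picard Rank]\label{thm:rank}
The geometric Picard rank of $\Vt$ is $426$, and its transcendental lattice has rank $340$.
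\end{theoremintro}

In particular, the lower bound in \cite[Theorem~3]{AS} is incorrect. This can be seen without the harder parts of our proof. The transcendental lattices of the $84$ K3 surfaces in \cite[Table~2]{AS} have total rank $256$. They lie in distinct eigenspaces of $H^2(\Vt)$, and nine further eigenspaces have $h^{2,0}=3$. That table alone therefore forces $\rho\le766-256-54=456$. We reprove its Picard ranks below. We have not examined the code behind the number $518$.

Write $\chi_d$ for the character of $\Q(\sqrt d)/\Q$.

\begin{theoremintro}[Galois Module Structure]\label{thm:galois}
As a representation of $\Gal(\Qbar/\Q)$,
\[
\Pic(\Vt_{\Qbar})\otimes\Q\cong \mathbf 1^{222}\oplus\chi_{-1}^{\oplus57}\oplus\chi_{2}^{\oplus84}\oplus\chi_{-2}^{\oplus28}\oplus\chi_{3}^{\oplus19}\oplus\chi_{-3}^{\oplus8}\oplus\chi_{6}^{\oplus8}.
\]
Thus $\Pic(\Vt)$ has rank $222$, and $\Q(\zeta_{24})$ is the smallest field over which all divisor classes are defined. The exceptional curves and the curves lying over an explicit list of plane lines and conics generate a subgroup of $\Pic(\Vt_{\Qbar})$ whose index is a power of~$2$.
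\end{theoremintro}

\begin{theoremintro}[Tate Conjecture and Brauer Group]\label{thm:tate}
For every number field $K$ and every prime $\ell$, the cycle map
\[
\Pic(\Vt_K)\otimes\Q_\ell\longrightarrow H^2(\Vt_{\Qbar},\Q_\ell(1))^{\Gal(\Qbar/K)}
\]
is an isomorphism. Moreover, $\Br(\Vt_K)/\Br(K)$ is finite.
\end{theoremintro}

We do not determine the power of $2$ in Theorem~\ref{thm:galois} or the order of the group in Theorem~\ref{thm:tate}.

In Section~\ref{sec:cover}, we split $H^2(\Vt)$ into pieces coming from double planes branched along four, six, or eight lines. This is the standard decomposition for an abelian cover; compare the use of a large symmetry group in \cite{BvG}. Section~\ref{sec:ell} treats three elliptic surfaces by reduction modulo small primes, using the comparison of discriminants due to van Luijk \cite{vL} and Kloosterman \cite{Kl}. Section~\ref{sec:planes} finds the algebraic classes on the double planes. Theorems~\ref{thm:rank} and~\ref{thm:galois} are proved in Section~\ref{sec:pic}, and Theorem~\ref{thm:tate} in Section~\ref{sec:tate}. All computations can be checked by hand.

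\section{The Variety $V$ as a Cover of the Plane}\label{sec:cover}

\subsection{Equations and Eigenspaces}
By Lucas's parametrization, $V$ is described by
\[
\begin{pmatrix}A^2&B^2&C^2\\D^2&M^2&E^2\\F^2&G^2&H^2\end{pmatrix}
=\begin{pmatrix}z-y&z+x+y&z-x\\z-x+y&z&z+x-y\\z+x&z-x-y&z+y\end{pmatrix}.
\]
For an entry $v$, let $l_v=z+ax+by$ be the linear form equal to $v^2$. As in \cite{AS}, we identify $v$ with the point $(a,b)$ of the grid $\{-1,0,1\}^2$. The dihedral symmetries of the grid act on $V$ over $\Q$.

The map $V\to\P^2$ given by $[x:y:z]$ is a Galois cover, with group the sign changes $\Sigma=\mu_2^9/\mu_2$, branched along the lines $l_v=0$. These lines have eight triple points, one for each collinear triple of the grid. Above each triple point lie $32$ nodes of~$V$.

For a surface $X$, let $\cT(X)$ be the orthogonal complement of the N\'eron--Severi group in the rational second cohomology of a smooth projective model, and put $\tau(X)=\dim\cT(X)$. This is the smallest rational sub-Hodge structure containing $H^{2,0}$. So $\tau\ge2p_g$, and $\cT$ is irreducible if $p_g=1$. A dominant rational map $X\dashrightarrow Y$ embeds $\cT(Y)$ in $\cT(X)$, with equality if $p_g(X)=p_g(Y)$.

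The characters of $\Sigma$ correspond to the sets $S$ of entries of even cardinality. For $S\ne\varnothing$, the quotient of $V$ by the kernel of the character is the double plane
\[
X_S\colon\ w^2=f_S:=\prod_{v\in S}l_v,\qquad w=\prod_{v\in S}v .
\]
It has only $A_1$ and $D_4$ singularities. Let $\cH_S$ be the part of $H^2(X_S,\Q)$ that is odd under $w\mapsto-w$. Then $\cH_S=\cN_S\oplus\cT(X_S)$, where $\cN_S$ consists of the algebraic classes.

\begin{lemma}\label{lem:dec}
The space $H^2(\Vt,\Q)$ is the orthogonal sum of the span of the hyperplane class, the span of the $256$ exceptional curves, and the spaces $\cH_S$. If $S$ has $n$ elements and contains $t$ collinear triples, then $\dim\cH_S=\binom{n-2}{2}-t$.
\end{lemma}

\begin{proof}
The orthogonal complement of the exceptional curves is $H^2(V,\Q)$, and decomposing it under $\Sigma$ gives the first claim. Since $b_1$ and $b_3$ vanish for $\Vt$, they vanish for $X_S$. The branch curve of $X_S$ has Euler number $e=2n-\binom n2+t$. Hence $\dim\cH_S=(6-e)-3$.
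\end{proof}

The sets of size $2,4,6,8$ contribute dimensions $0,78,344,87$, which recovers $b_2=766$. Note that $X_S$ is birational to a K3 surface for $n=6$, and has $p_g=3$ for $n=8$.

\subsection{Split Curves}
We call a line or smooth conic $Z\subset\P^2$ over $\Q$ \textbf{split of type $d$} for $S$ if $f_S|_Z=d\,g^2\neq0$ for a form $g$ over $\Q$. Its preimage in $X_S$ has two components $Z^\pm$. The Galois group acts through $\chi_d$ on the class $\gamma_Z=Z^+-Z^-\in\cN_S$, so classes of different types are orthogonal. With the rational intersection pairing on $X_S$, we have
\begin{equation}\label{eq:gamma}
\gamma_Z^2=2(\deg Z)^2-4\,Z^+\!\cdot Z^-.
\end{equation}
The local contribution to $Z^+\cdot Z^-$ is
\begin{itemize}
\item $1$ at a simple tangency with a smooth point of the branch curve;
\item $1/2$ at a double point where $Z$ is transverse to both lines;
\item $1$ at a triple point where $Z$ is a conic tangent to one of the lines.
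\end{itemize}
Indeed, in the last two cases the strict transforms of $Z^\pm$ meet the same exceptional curve at distinct points, and this is an end curve in the $D_4$ case. The contribution is then the corresponding diagonal entry of the inverse Cartan matrix.

A split line meets the branch curve only at double points. So $\gamma_Z^2=2-n$ for a split line.

\subsection{Nodes and Sets of Four Entries}

\begin{prop}\label{prop:four}
The exceptional curves span the representation $\mathbf 1^{112}\oplus\chi_{-1}^{\oplus48}\oplus\chi_2^{\oplus80}\oplus\chi_{-2}^{\oplus16}$. The spaces $\cH_S$ with $|S|=4$ are spanned by classes of split lines, and their sum is $\mathbf 1^{50}\oplus\chi_{-2}^{\oplus4}\oplus\chi_3^{\oplus12}\oplus\chi_{-3}^{\oplus4}\oplus\chi_6^{\oplus8}$.
\end{prop}

\begin{proof}
At a triple point, the six nonzero values of the $l_v$ are proportional to $(1,1,1,2,2,2)$ for the four sides of the grid, to $(1,1,1,-1,-1,-1)$ for its two middle lines, and to $(1,1,2,-1,-1,-2)$ for its two diagonals. Thus $128$ nodes have residue field $\Q(\sqrt2)$, $64$ have residue field $\Q(i)$, and $64$ have residue field $\Q(\zeta_8)$. This proves the first claim.

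There are $126-48=78$ sets of size four without a collinear triple. For these, $\dim\cH_S=1$, and there is a relation $\sum c_il_i=0$ with all $c_i\neq0$. The line $c_1l_1+c_2l_2=0$ is split of type $c_1c_2c_3c_4$, and its class has square $-2$.

The grid contains $72$ pairs of parallel, non-collinear segments. They form $22$ parallelograms and $28$ other trapezoids. For these $50$ sets the relation has coefficients $(a,-a,b,-b)$, so $d=1$. The other $28$ sets form five orbits:
\[
\begin{array}{l|c|r}
\text{Relation}&\text{Orbit length}&d\\\hline
3l_G+l_B=2l_A+2l_C&4&3\\
2l_G+2l_F=3l_A+l_H&8&3\\
3l_G+2l_H=l_E+4l_C&8&6\\
l_F+l_G+l_H=3l_M&4&-3\\
l_E+l_G+2l_H=4l_M&4&-2
\end{array}
\]
This proves the second claim.
\end{proof}

\section{Three Elliptic Surfaces}\label{sec:ell}

For $k=1,2$, put
\[
\alpha_k(\zeta)=(k\zeta+1)^2\bigl(\zeta^2-(k\zeta-1)^2\bigr)=m_k+2k\zeta^3,
\]
where $m_1=3\zeta^2-1$ and $m_2=-12\zeta^4+9\zeta^2-1$. We will need the following elliptic surfaces over the $\zeta$-line:
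\begin{align*}
\cE_0&\colon\ w^2=2\zeta(\zeta^2-1)\,\xi(\xi-1)(\xi+\zeta+2),\\
\cE_k&\colon\ w^2=\zeta(\zeta-1)\,\xi\,(\xi-\alpha_k(\zeta))(\xi-\alpha_k(-\zeta))\qquad(k=1,2).
\end{align*}
Their singular fibers are listed below. A label $[d]$ means that the tangents at the node are defined over $\Q(\sqrt d)$, and $\chi$ is the holomorphic Euler characteristic.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l|l}
&\chi&\text{Additive fibers}&I_4&I_2\\\hline
\cE_0&2&I_0^*\text{ at }0,\pm1&&-2\,[3],\ -3\,[-3],\ \infty\,[2]\\
\cE_1&3&I_6^*,I_4^*,I_0^*\text{ at }0,1,\infty&-1\,[-2]&\frac12\,[-2],\ -\frac12\,[6]\\
\cE_2&3&I_6^*,I_2^*\text{ at }0,1&\frac12\,[1],\ -\frac12\,[-3]&-1\,[1],\ \frac13\,[-3],\ -\frac13\,[6],\ \infty\,[-3]
\end{array}
\]
Let $P_k\subset H^2(\cE_k,\Q)$ be the orthogonal complement of the zero section and the fiber components. It contains $\cT(\cE_k)$. Its dimension is the degree of the conductor minus $4$, that is, $5,5,6$ for $k=0,1,2$.

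\subsection{$L$-functions}
Let $p\ge5$ be a prime modulo which the singular fibers remain distinct. Then $\cE_k$ has good reduction. If $\Phi_p$ denotes geometric Frobenius, then $L(T)=\det(1-T\Phi_p\mid P_k)$ is the $L$-function of the generic fiber over $\FF_p(\zeta)$. We recall two standard facts; see \cite{Ul}.

First, $L(T)=\exp(\sum_n a^{(n)}T^n/n)$, where $a^{(n)}$ is the sum of the Frobenius traces $a_\zeta$ over $\zeta\in\P^1(\FF_{p^n})$. The sign $W$ of the functional equation is a product of local signs. A multiplicative fiber labeled $[d]$ has $a_\zeta=(\frac dp)$ and sign $-a_\zeta$. A fiber $I_n^*$ has $a_\zeta=0$ and sign $(\frac{-1}p)$; see \cite{CCH}. If $\deg L$ is odd, then
\[
L(T)=(1+WpT)\prod_i(1-y_iT+p^2T^2),
\]
with real algebraic integers $|y_i|\le2p$. If $\deg L$ is even and $W=1$, the same holds without the linear factor.

Second, suppose that the Mordell--Weil rank over $\FF_p(\zeta)$ equals the order $r$ of vanishing of $L$ at $1/p$. This is automatic if $r=0$. By Tate \cite{Ta} and Milne \cite{Mi}, the Tate--Shafarevich group is then finite, and
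\begin{equation}\label{eq:bsd}
\left.\frac{L(T)}{(1-pT)^r}\right|_{T=1/p}=\frac{|\mathrm{Sha}|\cdot\mathrm{Reg}\cdot\prod c_\zeta}{16\,p^{\chi-1}} .
\end{equation}
Here $|\mathrm{Sha}|$ is a square \cite{PS}, and the regulator is taken for the height pairing of \cite{Sh}. The factor $16$ appears because the torsion group is $(\Z/2)^2$. Indeed, prime-to-$p$ torsion injects into the component group of an additive fiber, and there is no $p$-torsion since $j$ has a double pole and so is not a $p$th power. The Tamagawa number $c_\zeta$ is $4$ at additive and split $I_4$ fibers, and $2$ at $I_2$ and nonsplit $I_4$ fibers. Formula \eqref{eq:bsd} also applies to the constant quadratic twist, whose $L$-function is $L(-T)$.

We call an eigenvalue of $\Phi_p$ \textbf{special} if it is $p$ times a root of unity. The eigenvalues on algebraic classes are special. The factor belonging to $y_i$ can give special eigenvalues only if $y_i/p$ is an algebraic integer.

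\begin{prop}\label{prop:E0}
We have $\tau(\cE_0)\ge4$.
\end{prop}

\begin{proof}
Take $p=7$, so that $W=-1$. The traces at $\zeta=2,3,-3,-2,\infty$ are $-4,0,1,-1,1$. Hence $a^{(1)}=-3$ and $y_1+y_2=-4$. We have $\prod c_\zeta=2^9$. Formula \eqref{eq:bsd} for the twist gives
\[
(14+y_1)(14+y_2)=112s
\]
for an integer $s\ge0$, where $s=0$ if $L(-1/7)=0$. The left side is at most $12^2$, so $s\le1$. Also $(14-y_1)(14-y_2)=112(s+1)$ is nonzero, so $r=1$.

There is a section over $\Q$ with $\xi=\zeta$. It is disjoint from the zero section, and meets a non-identity component exactly at the three $I_0^*$ fibers. Its height is therefore $4-3=1$. So \eqref{eq:bsd} applies to the untwisted curve, and $\mathrm{Reg}$ is a rational square. It gives $|\mathrm{Sha}|\cdot\mathrm{Reg}=(s+1)/2$, which forces $s=1$. Then $y_i=-2\pm4\sqrt2$, so only one of the five eigenvalues is special.
\end{proof}

\subsection{The Surfaces $\cE_1$ and $\cE_2$}
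Here we also use the Hasse--Witt matrix.

\begin{lemma}\label{lem:hw}
For $(k,p)=(1,5),(1,7),(1,13),(2,11)$, the coefficient of $T^2$ in $L(T)$ is congruent modulo $p$ to $2,2,12,3$, respectively.
\end{lemma}

\begin{proof}
Put $e=(p-1)/2$. Let $h$ be the coefficient of $\xi^e$ in $((\xi-m_k)^2-4k^2\zeta^6)^e$. The Hasse invariant of $\cE_k$ is
\[
\zeta^e(\zeta-1)^eh=\sum_{n=0}^{3(p-1)}\beta_n\zeta^n,
\]
with value $\beta_{3(p-1)}$ at infinity. The trace $a_\zeta$ is congruent to the norm to $\FF_p$ of the value at $\zeta$. Summing over $\P^1(\FF_p)$ and $\P^1(\FF_{p^2})$ gives $a^{(n)}\equiv-\tr\Psi^n$ for $n=1,2$, where $\Psi=(\beta_{pi-j})_{1\le i,j\le2}$. So the coefficient of $T^2$ is congruent to $\det\Psi$. Expanding $h$ gives the following.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|l|c}
(k,p)&\text{Coefficients of }1,\zeta^2,\zeta^4,\dots\text{ in }h&\Psi\\\hline
(1,5)&1,4,4,2&\left(\begin{smallmatrix}0&3\\1&1\end{smallmatrix}\right)\\
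(1,7)&6,2,1,0,4&\left(\begin{smallmatrix}5&1\\2&5\end{smallmatrix}\right)\\
(1,13)&1,8,5,10,10,6,10,5,4,7&\left(\begin{smallmatrix}11&12\\4&9\end{smallmatrix}\right)\\
(2,11)&10,1,10,9,3,0,9,8,7,9,10&\left(\begin{smallmatrix}4&7\\0&9\end{smallmatrix}\right)
\end{array}
\]
The determinants are as claimed.
\end{proof}

\begin{prop}\label{prop:E2}
The operator $\Phi_{11}$ has no special eigenvalue on $P_2$. In particular, $\cT(\cE_2)=P_2$.
\end{prop}

\begin{proof}
We have $W=(\frac{-2}{11})=1$. The singular fibers contribute $-2$ to $a^{(1)}$. The fibers at $\pm2$ have $j=1728$, hence trace $0$. The fibers at $\pm3$ are nontrivial quadratic twists of each other, so their traces cancel. Therefore
\[
R(y):=\prod_{i=1}^3(y-y_i)=y^3-2y^2+cy+c'.
\]
Here $c\le2$ because the $y_i$ are real, and $c\equiv3\pmod{11}$ by Lemma~\ref{lem:hw}.

Both the curve and its twist have $\prod c_\zeta=2^{11}$. So \eqref{eq:bsd} gives $\pm R(\pm22)=1408s_\pm$, where $s_+$ and $s_-$ are squares, possibly zero. Adding these equations gives $484+c=32(s_++s_-)$. Hence $s_++s_-$ is at most $15$ and congruent to $8$ modulo $11$. It follows that $s_+=s_-=4$ and
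\[
R(y)=y^3-2y^2-228y+968.
\]
Zero is a simple root of $R$ modulo $11$. So a root of $R$ divisible by $11$ has no other conjugates, and must lie in $\{0,\pm11,\pm22\}$. None of these is a root.
\end{proof}

\begin{prop}\label{prop:E1}
For $p=5,7,13$, the only special eigenvalue of $\Phi_p$ on $P_1$ is $(\frac{-6}p)p$, and it is simple. No nonzero vector of $P_1\otimes\Q_3(1)$ has a finite Galois orbit. In particular, $\cT(\cE_1)=P_1$.
\end{prop}

\begin{proof}
We have $W=-(\frac{-6}p)$, and $y_1y_2$ is prime to $p$ by Lemma~\ref{lem:hw}. This proves the first claim.

For $p=5$, all fibers over $\FF_5$ are singular, and $a^{(1)}=-1$. For $p=7$, the traces at $\pm2$ cancel, and $a^{(1)}=-3$. In both cases $W=-1$ and $y_1+y_2=-4$. The twist has $\prod c_\zeta=2^{10}$, so
\[
(2p+y_1)(2p+y_2)=32s\le(2p-2)^2
\]
for an integer $s\ge0$. Lemma~\ref{lem:hw} gives $32s\equiv2\pmod p$. Thus $s=1$ for $p=5$, and $s=4$ for $p=7$. Since $(2p-y_1)(2p-y_2)=32s+16p$, we get
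\begin{equation}\label{eq:disc}
\prod_{i=1}^2(4p^2-y_i^2)=\begin{cases}32\cdot112,&p=5,\\128\cdot240,&p=7.\end{cases}
\end{equation}

Suppose that the space $U\subset P_1\otimes\Q_3(1)$ of vectors with finite orbit is nonzero. By the first claim, $U$ is the fixed line of both $\Phi_5$ and $\Phi_7$. It is not isotropic, since the eigenvalue $1$ is simple.

For either prime, the restriction $\phi$ of $\Phi_p$ to $U^\perp$ is an isometry of determinant $1$ without eigenvalues $\pm1$. The form $\langle(\phi-\phi^{-1})\,\cdot\,,\cdot\,\rangle$ is alternating and nondegenerate, so it has square determinant. Hence the discriminant of $U^\perp$ is $\det(\phi^2-1)$ modulo squares, which is the class of \eqref{eq:disc} in $\Q_3^\times/\Q_3^{\times2}$. But the two numbers in \eqref{eq:disc} have $3$-adic valuations $0$ and $1$, a contradiction.
\end{proof}

\section{Double Planes Branched along Six and Eight Lines}\label{sec:planes}

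\subsection{Two Families of K3 Surfaces}
For $ab\ne0$ and $n\ne0,\pm1$, consider the complex K3 surfaces
\begin{align*}
Y(a,b,c)&\colon\ w^2=(x^2-1)(y^2-1)(ax+by+c),\\
Y'(n)&\colon\ w^2=s(s-nr)(r^2-q^2)(s^2-q^2).
\end{align*}
The first depends only on $(a:b:c)$, up to signs and the exchange of $a$ and $b$. For $t\neq0$, let $J_t$ be the elliptic curve $y^2=x(x^2+2\kappa x+1)$ with $\kappa^2=t+1$. Its $j$-invariant is $64(4t+1)^3/t$, and it has good reduction at odd primes where $t$ is a unit.

The next lemma is a geometric form of Bailey's factorization of Appell functions. See \cite{CDM,GK} for related constructions.

\begin{lemma}\label{lem:prod}
Let $t_1,t_2$ be the roots of $a^2t^2+(a^2+b^2-c^2)t+b^2$. Then
\[
\tau(Y(a,b,c))=4-\operatorname{rank}\operatorname{Hom}(J_{t_1},J_{t_2}),\qquad \tau(Y'(n))=\tau(Y(n,n,2)).
\]
\end{lemma}

\begin{proof}
We have $t_1t_2=b^2/a^2$, and we can choose signs so that $\kappa_1\kappa_2=-c/a$. On $J_{t_1}\times J_{t_2}$, put $u=x_1/x_2$ and $v=(y_1x_2/y_2x_1)^2$. Then
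\[
(u-v)x_2^2+2(\kappa_1-v\kappa_2)x_2+(u^{-1}-v)=0.
\]
So $u$ and $v$ are algebraically independent. The discriminant of this quadratic is a square, and so is $v$. Dividing the former by $4v$, we see that $u+u^{-1}+t_1v^{-1}+t_2v+2c/a$ is a square. Set
\[
x=\tfrac12(u+u^{-1}),\qquad y=\tfrac a{2b}(t_1v^{-1}+t_2v).
\]
Then $x^2-1$, $y^2-1$, and $ax+by+c$ are all squares. This defines a dominant map $J_{t_1}\times J_{t_2}\dashrightarrow Y(a,b,c)$ of surfaces with $p_g=1$, which proves the first formula.

Setting $(q,r,s)=(1,x,1/y)$ turns $Y'(n)$ into $w^2=(x^2-1)(y^2-1)(1-nxy)$. The surface
\[
w^2=1-\tfrac n4(u+u^{-1})(v+v^{-1})
\]
is birational to a double cover of $\P^1\times\P^1$ branched along a nodal $(4,4)$-curve, so it has $p_g=1$. Write $\theta(u)=(u+u^{-1})/2$. This surface dominates $Y'(n)$ via $(\theta(u),\theta(v))$, and it dominates $Y(n,n,-2)$ via $(\theta(uv),\theta(u/v))$.
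\end{proof}

\begin{lemma}\label{lem:bounds}
We have $\tau\ge3$ for $Y(1,1,1)$, $Y(1,1,4)$, $Y(1,2,1)$, $Y'(2)$, and $Y'(\frac12)$. We have $\tau=4$ for $Y(4,1,1)$ and $Y(1,2,5)$.
\end{lemma}

\begin{proof}
The curve $J_1$ has $j=8000$ and complex multiplication by $\Q(\sqrt{-2})$. It is ordinary modulo $3$ and $11$, and supersingular modulo $5$. The curve $J_{-2}$ is a twist of $y^2=x(x^2-2x-1)$, which has $10$ points over $\FF_{11}$. So modulo $11$ it is ordinary, with endomorphism algebra $\Q(\sqrt{-10})$.

For the first claim, it suffices by Lemma~\ref{lem:prod} to show that $J_{t_1}$ has no complex multiplication for the three listed triples. For $(1,1,1)$, we find $j=32(-89\pm17\sqrt{-3})$, whereas every singular modulus has a real conjugate. For $(1,1,4)$ and $(1,2,1)$, the polynomials are $t^2-14t+1$ and $(t+2)^2$. In both cases $t_1\equiv1$ at a prime above $3$, and $t_1\equiv-2$ at a prime above $11$. A CM field would have to equal both $\Q(\sqrt{-2})$ and $\Q(\sqrt{-10})$.

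For $(4,1,1)$, the roots of $16t^2+16t+1$ reduce to $1$ and $-2$ at a prime above $11$, so the two curves are not isogenous. For $(1,2,5)$, the roots of $t^2-20t+4$ reduce to $1$ and $-1$ at a prime above $5$. One reduction is supersingular, and the other has $j=1728$ and is ordinary. Again the curves are not isogenous.
\end{proof}

\subsection{Sets of Six Entries}
The $84$ sets of size six form $16$ orbits, which we number as in \cite[Figure~2]{AS}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}cclclcl@{}}
\toprule
Orbit&Length&Omitted&$t$&Model&$\tau$&Split curves $[d]$\\\midrule
1&4&$B,C,E$&1&$Y'(1/2)$&3&$x=0$ $[1]$;\ $x=2z$ $[3]$\\
2&2&$C,M,F$&2&&2&$y=0$ $[1]$;\ $z=0$ $[-1]$\\
3&2&$B,M,G$&0&&2&$x=0$ $[1]$;\ $y=0$ $[1]$;\ $z=0$ $[-1]$;\\
&&&&&&$3z^2=4(x^2-xy+y^2)$ $[3]$\\
4&4&$B,F,H$&3&&2&$3z=x+y$ $[-2]$\\
5&4&$F,G,H$&1&&2&$x=0$ $[1]$;\ $y=0$ $[1]$;\ $z=x+y$ $[2]$\\
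6&4&$C,F,H$&3&&2&$y=0$ $[1]$\\
7&8&$B,F,G$&2&$Y(1,1,1)$; $M$&3&$x=0$ $[1]$\\
8&8&$B,E,H$&2&$Y(4,1,1)$; $C$&4&\\
9&8&$B,C,M$&1&$\cE_0$&4&$y=0$ $[1]$\\
10&8&$E,F,H$&2&$Y(1,1,4)$; $G$&3&$x=0$ $[1]$\\
11&8&$B,C,F$&3&$Y(1,2,1)$; $M$&3&\\
12&4&$M,F,H$&2&$Y(1,1,4)$; $G$&3&$3z=x+y$ $[-2]$\\
13&4&$B,E,F$&2&&2&$x=0$ $[1]$;\ $x=2z$ $[-1]$\\
14&4&$B,D,E$&2&$Y(1,1,1)$; $M$&3&$x+y=0$ $[1]$\\
15&8&$B,M,F$&2&$Y(1,2,5)$; $G$&4&\\
16&4&$B,M,E$&1&$Y'(2)$&3&$x=0$ $[1]$;\ $x=2z$ $[-3]$\\
\bottomrule
\end{tabular}
\medskip
\caption{The double planes $X_S$ with $|S|=6$. The letter after a model $Y(a,b,c)$ names the line sent to infinity.}\label{tab:six}
\end{table}

\begin{prop}\label{prop:six}
For $|S|=6$, the rank $\tau(X_S)$ is given by Table~\ref{tab:six}, and the listed curves give a basis of $\cN_S$. Its Gram determinant is $\pm1$ or $\pm3$ times a power of $2$. The sum of these spaces $\cN_S$ is
\[
\mathbf 1^{58}\oplus\chi_{-1}^{\oplus8}\oplus\chi_2^{\oplus4}\oplus\chi_{-2}^{\oplus8}\oplus\chi_3^{\oplus6}\oplus\chi_{-3}^{\oplus4}.
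\]
\end{prop}

\begin{proof}
Substitution in $f_S$ shows that each listed line is split of the stated type, so its class has square $-4$. On the conic in orbit 3, we have
\[
27f_S=(x-2y)^2(2x-y)^2(x+y)^2.
\]
This conic is tangent to the six lines, so its class has square $-16$ by \eqref{eq:gamma}. Two curves of the same type occur only in orbits 3 and 5. They are $x=0$ and $y=0$, which meet away from the branch curve. Their classes have product $\pm2$, hence Gram determinant $12$. In each row, we thus obtain $6-t-\tau$ independent classes, with Gram determinant as claimed.

By Lemma~\ref{lem:dec}, it remains to show that $\tau(X_S)$ is at least the listed value. This is clear when the value is $2$. In the other rows it follows from Lemma~\ref{lem:bounds} and Proposition~\ref{prop:E0}, once we verify the models.

Suppose two collinear triples in $S$ share the entry $v$. In the chart $l_v=1$, their other members give two pairs of parallel lines. Moving these to $x'=\pm1$ and $y'=\pm1$, we read off $(a,b,c)$ from the sixth line. For example, in orbit 15, with $l_G=1$,
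\[
f_S=(1+x)(1+2x)(1+y)(1+2y)(1+x+2y).
\]
With $x'=4x+3$ and $y'=4y+3$, the last factor is $(x'+2y'-5)/4$.

For orbit 1, take $(q,r,s)=(y,z-x,z)$, and for orbit 16, take $(q,r,s)=(y,z,z-x)$. For orbit 9, take $x=1$, $\zeta=z-y$, and $\xi=z+y$. The last assertion follows by adding up the table.
\end{proof}

The octic K3 surface attached to $S$ in \cite{Br,AS} dominates $X_S$, so it has Picard rank $22-\tau(X_S)$. These values agree with \cite[Table~2]{AS} in all $16$ cases.

\subsection{Sets of Eight Entries}
Up to symmetry, the omitted entry is $M$, $F$, or $B$. The orbits have lengths $1,4,4$, and $\cH_S$ has dimension $11,9,10$, respectively.

\begin{prop}\label{prop:center}
If $S$ omits $M$, then $\cN_S\cong\mathbf 1\oplus\chi_{-1}\oplus\chi_3$. It has an orthogonal basis of split curve classes with squares $-6,-8,-8$. Moreover, $\cT(X_S)$ is the sum of the transcendental spaces of three K3 surfaces dominated by $X_S$.
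\end{prop}

\begin{proof}
Here
\[
f_S=(z^2-x^2)(z^2-y^2)\bigl((z^2-x^2-y^2)^2-4x^2y^2\bigr)=:f(x^2,y^2,z^2).
\]
The line $z=0$ is split of type $1$. On the conic $z^2=x^2+y^2$, we have $f_S=-4x^4y^4$. This conic is tangent to a branch line at each of the four triple points. On the conic $y^2=z^2+3x^2$, we have $f_S=12x^4(z^2-x^2)^2$. This conic is tangent to a branch line at two triple points, and passes through four double points. By \eqref{eq:gamma}, the three classes have squares $-6,-8,-8$.

It now suffices to show $\tau(X_S)\ge8$. The space $H^{2,0}$ has basis $x\Omega/w$, $y\Omega/w$, $z\Omega/w$, where $\Omega$ is the standard form on $\P^2$. In the chart $x=1$, with $v=1+z^2-y^2$, the quotient of $X_S$ by $y\mapsto-y$ is
\[
w^2=(z^2-1)(v-1)(v^2-4z^2).
\]
This is $Y'(2)$, with $(q,r,s)=(z,v/2,1)$. It gives an irreducible summand of $\cT(X_S)$ of dimension at least $3$ containing $y\Omega/w$. By symmetry, there is a different one containing $x\Omega/w$. The complement of their sum has $h^{2,0}=1$, so it has dimension at least $2$.

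Finally, $z\Omega/w$ is pulled back from the double plane $w^2=x_0x_1f(x_0,x_1,x_2)$. Its branch sextic has two $D_6$ points and otherwise only nodes, so this is the third K3 surface.
\end{proof}

\begin{prop}\label{prop:outer}
Let $S$ omit $F$ or $B$, and put $k=1$ or $k=2$, respectively. Then $\cN_S=0$. More precisely, $\cH_S\cong\cT(X^+)\oplus P_k$, where $X^+$ is a K3 surface with $\tau(X^+)=4$. This decomposition is induced by rational maps defined over $\Q$.
\end{prop}

\begin{proof}
Use the chart $(x,y,z)=(1,\eta,\zeta)$ for $k=1$, and $(1+\eta,1-\eta,2\zeta)$ for $k=2$. Then $X_S$ becomes
\[
w^2=\zeta(\zeta-1)\prod_{j=1}^3(\varepsilon_j^2-\delta),\qquad \delta=\eta^2,\quad(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(k\zeta+1,k\zeta-1,\zeta).
\]
Let $X^\pm$ be the quotients by $(\eta,w)\mapsto(-\eta,\pm w)$, so that $\cT(X_S)=\cT(X^+)\oplus\cT(X^-)$. The surface $X^+$ is given by the displayed equation in $\zeta,\delta,w$. For $X^-$, the right side is multiplied by $\delta$. The substitution
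\[
\delta=\frac{\varepsilon_1^2\varepsilon_2^2\varepsilon_3^2}{\xi+\varepsilon_1^2\varepsilon_2^2}
\]
identifies $X^-$ with $\cE_k$ birationally over $\Q$. By Propositions~\ref{prop:E2} and~\ref{prop:E1}, $\cT(X^-)=P_k$ has dimension $4+k$.

Next, the cubic resolvent of $(v-\varepsilon_1)(v-\varepsilon_2)(v-\varepsilon_3)(v-\varepsilon_1-\varepsilon_2-\varepsilon_3)$ has roots $\varepsilon_j^2$, up to a common translation. A genus one curve with a rational point is isomorphic to its Jacobian. So, over $\C$, the surface $X^+$ is birational to the double plane
\[
w^2=\zeta(\zeta-s)\bigl((v-k\zeta)^2-s^2\bigr)(v-\zeta)\bigl(v-(2k+1)\zeta\bigr),
\]
where $s$ is a homogenizing variable. In the chart $v-\zeta=1$, this reads
\[
w^2=\zeta(1-2k\zeta)(\zeta-s)\bigl((1-(k-1)\zeta)^2-s^2\bigr).
\]
For $k=1$, the coordinates $s$ and $4\zeta-1$ identify it with $Y(4,1,1)$. For $k=2$, the coordinates $8\zeta-1$ and $2(\zeta-s)-1$ identify it with $Y(1,2,5)$. By Lemma~\ref{lem:bounds}, $\tau(X^+)=4$. Hence $\tau(X_S)=8+k=\dim\cH_S$.
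\end{proof}

\section{The Picard Lattice of $\Vt$}\label{sec:pic}

\begin{proof}[Proof of Theorems~\ref{thm:rank} and~\ref{thm:galois}]
Since $\Vt$ is simply connected, its geometric Picard group is torsion-free and embeds in $H^2$. Lemma~\ref{lem:dec} and Propositions~\ref{prop:four}, \ref{prop:six}, \ref{prop:center}, and~\ref{prop:outer} give the following multiplicities.
\begin{center}\small
\begin{tabular}{l|rrrrrrr|r|r}
&$\mathbf 1$&$\chi_{-1}$&$\chi_2$&$\chi_{-2}$&$\chi_3$&$\chi_{-3}$&$\chi_6$&Algebraic&Transcendental\\\hline
Hyperplane&1&&&&&&&1&0\\
Nodes&112&48&80&16&&&&256&0\\
$|S|=4$&50&&&4&12&4&8&78&0\\
$|S|=6$&58&8&4&8&6&4&&88&256\\
$|S|=8$&1&1&&&1&&&3&84\\\hline
Total&222&57&84&28&19&8&8&426&340
\end{tabular}
\end{center}
The characters that occur cut out $\Q(i,\sqrt2,\sqrt3)=\Q(\zeta_{24})$. Since $\Vt$ has the rational point $[1:\cdots:1]$, the group $\Pic(\Vt_K)$ equals the group of $\Gal(\Qbar/K)$-invariant classes for every number field $K$. This gives the rank over $\Q$ and the splitting field.

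Let $\Lambda$ be generated by the exceptional curves and by the components of the preimages of the split curves listed above and their dihedral translates. After inverting $2$, the decomposition of Lemma~\ref{lem:dec} splits $\Pic(\Vt_{\Qbar})$, because $\Sigma$ is a $2$-group and the exceptional curves have square $-2$. The hyperplane class has square $64$, and pullback from $X_S$ multiplies intersection numbers by $128$. So in each summand, $\Lambda[1/2]$ contains a rational basis whose Gram determinant has squarefree odd part. The square of the index of its span divides this determinant. Hence $\Lambda[1/2]=\Pic(\Vt_{\Qbar})[1/2]$.
\end{proof}

\section{The Tate Conjecture and the Brauer Group}\label{sec:tate}

Let $X$ be a smooth projective surface over a number field, and fix a lattice $\cT_\Z\subset\cT(X)$. We say that $\cT(X)$ satisfies $(*)$ if, for every finite extension $K$ of the ground field, $\Gal(\Qbar/K)$ fixes no nonzero vector
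\begin{itemize}
\item in $\cT_\Z\otimes\Q_\ell(1)$, for every $\ell$, or
\item in $\cT_\Z\otimes\FF_\ell(1)$, for all sufficiently large $\ell$.
\end{itemize}
This does not depend on the lattice. The group $\Br(X_{\Qbar})$ is an extension of a finite group by $(H^2/\mathrm{NS})\otimes\Q/\Z(1)$. So $(*)$ is equivalent to the finiteness of $\Br(X_{\Qbar})^{\Gal(\Qbar/K)}$ for all $K$. Skorobogatov and Zarhin \cite{SZ} proved this finiteness for all K3 surfaces over number fields.

We will also use the eigenvalues of Section~\ref{sec:ell} when $\ell=p$. Suppose $\cE_k$ has good reduction at $p$. By the crystalline comparison theorem \cite{Fa}, a subrepresentation of $P_k\otimes\Q_p(1)$ with finite image is unramified at $p$. By \cite{KM}, its Frobenius eigenvalues are among the reciprocal roots of $L(T/p)$.

\begin{prop}\label{prop:star}
The spaces $P_1$ and $P_2$ satisfy $(*)$.
\end{prop}

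\begin{proof}
We may assume that $K/\Q$ is Galois. Let $U$ be the space of $\Gal(\Qbar/K)$-invariants, with coefficients in $\Q_\ell$, or in $\FF_\ell$ for large $\ell$. Frobenius elements act on $U$ with order dividing $[K:\Q]$. For fixed $p$ and large $\ell$, a non-special eigenvalue does not become $p$ times a root of unity of such an order modulo $\ell$. For $P_2$, Proposition~\ref{prop:E2} therefore gives $U=0$.

For $P_1$, the case $\ell=3$ is part of Proposition~\ref{prop:E1}. Suppose that $\ell\ne3$ and $U\ne0$. The same proposition shows that $U$ is a non-isotropic line, so $\Gal(\Qbar/\Q)$ acts on it by a character $\psi$ with $\psi^2=1$. This character is unramified outside $6$, because $\cE_1$ has good reduction at all $p\ge5$ and large $\ell$ are unramified in $K$. It agrees with $\chi_{-6}$ at $5$, $7$, and $13$, which generate $(\Z/24)^\times$. Hence $\psi=\chi_{-6}$.

We rule this out by working over $\Z_3$. Modulo $3$, the nine lines acquire four new triple points, given by $ABC$, $CEH$, $ADF$, and $FGH$. Blowing up the $256$ original nodes gives a model of $\Vt$ that is smooth away from the nodes above these new points. Above $ABC$, in the chart $M=1$, the model is \'etale locally
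\[
A^2+B^2+C^2=3.
\]
By \cite[Exp.~XV]{SGA}, there is an equivariant map from $H^2(\Vt_{\Qbar})(1)$ to the sum of the vanishing cohomology groups at the new nodes, and its kernel is unramified. Each of these groups is the twisted $H^2$ of the corresponding affine quadric. It is a line on which Galois acts through $\chi_{-3}$, the character of the two rulings. Changing the sign of any of the three vanishing coordinates acts on it by $-1$.

By Proposition~\ref{prop:outer}, $P_1$ lies in the eigenspace of the set $S$ that omits $F$. Only the triples $ABC$ and $CEH$ are contained in $S$, so only they contribute to this eigenspace. They are exchanged by $y\mapsto-y$, and each contributes one dimension. At the nodes above $ABC$, we have $D^2=E^2=1$ and $G^2=H^2=-1$, so the product $DEGH=\pm1$ is Galois invariant. Both contributions are therefore $\chi_{-3}$.

Thus $\chi_{-3}$ is the only ramified character of $\Gal(\Qbar_3/\Q_3)$ that can occur in $P_1(1)$, with either kind of coefficients. But $\chi_{-6}$ is ramified at $3$, and it differs from $\chi_{-3}$ there because $2$ is not a square modulo $3$. This is a contradiction.
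\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tate}]
By Section~\ref{sec:planes}, $\cT(\Vt)$ is a direct sum of transcendental spaces of K3 surfaces and of copies of $P_1$ and $P_2$, all embedded by rational maps over number fields. By \cite{SZ} and Proposition~\ref{prop:star}, it satisfies $(*)$. This gives the Tate conjecture and the finiteness of $\Br(\Vt_{\Qbar})^{\Gal(\Qbar/K)}$. The kernel of the map from $\Br(\Vt_K)/\Br(K)$ to this group embeds in $H^1(K,\Pic(\Vt_{\Qbar}))$, which is finite because the Picard group is a lattice.
\end{proof}

\end{document}
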